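\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\wind}{\operatorname{wind}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Locally Connected Julia Sets are Spiders' Webs]{An Elementary Proof that Locally Connected Julia Sets of Transcendental Entire Functions are Spiders' Webs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Osborne's theorem that a locally connected Julia set of a transcendental entire function is a spider's web. Unbounded Fatou components are excluded by a single application of the argument principle, and no results on invariant or completely invariant components are needed.
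\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Let $f$ be a transcendental entire function, with iterates $f^n$, $n\in\N$. The \textit{Fatou set} $F(f)$ is the largest open subset of $\C$ on which these iterates form a normal family. Its components are the \textit{Fatou components}, and $J(f)=\C\setminus F(f)$ is the \textit{Julia set}. Background on these sets can be found in \cite{Ber}.

Local connectedness places a strong restriction on the global shape of $J(f)$. In the terminology of Rippon and Stallard \cite{RS}, a connected set $E\subset\C$ is a \textit{spider's web} if there are bounded, simply connected domains $G_k$, $k\in\N$, with
\begin{equation}
\label{web}
G_k\subset G_{k+1}\ \text{ and }\ \partial G_k\subset E\ \text{ for all } k,\qquad \bigcup_{k\in\N}G_k=\C.
\end{equation}
Our purpose is to give a simpler proof of the following theorem of Osborne \cite[Theorem 1.1]{Osb}.

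\begin{theorem}
\label{main}
If $f$ is a transcendental entire function and $J(f)$ is locally connected, then $J(f)$ is a spider's web.
\end{theorem}

The substance of the theorem lies in the next statement \cite[Corollary 1.2]{Osb}, which we obtain along the way. See \cite{SY} for a recent application.

\begin{corollary}
\label{bounded}
If $f$ is a transcendental entire function and $J(f)$ is locally connected, then every Fatou component of $f$ is bounded.
\end{corollary}

Osborne shows that an unbounded Fatou component would have infinitely many iterated preimages meeting a fixed disc, which contradicts Whyburn's criterion for local connectedness \cite[Ch.~VI, (4.4)]{Why}. Bergweiler, Fagella and Rempe-Gillen \cite[Lemma 2.4]{BFR} give a short proof of Corollary \ref{bounded} along the same lines. The difficulty in this approach is that a component which is completely invariant under an iterate of $f$ has only finitely many iterated preimages. In \cite{Osb}, this case is excluded by quoting a theorem of Baker and Dom\'{i}nguez \cite[Corollary 3]{BD}, together with Baker's assertion \cite{Bak} that there is at most one completely invariant component. (The proof in \cite{Bak} has since been found to contain a gap; see \cite{RGS}. This does not endanger Theorem \ref{main}, since the result of \cite{BD} can be applied to an iterate instead.)

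Our proof uses none of these results, and it does not distinguish between wandering, periodic and completely invariant components. We take a segment that runs through an unbounded Fatou component to a point of $J(f)$, and show by a winding number calculation that disjoint lifts of this segment under $f^n$ must enter different Fatou components (Lemma \ref{lifts}). A fixed disc contains arbitrarily many such lifts, whereas local connectedness allows only finitely many unbounded components to meet it. Apart from the argument principle and textbook topology, we need only the basic properties of $J(f)$ listed in Section \ref{prelim}.

Several of the ideas have earlier sources. The plan of counting unbounded components in a disc, and the construction of the domains $G_k$ from bounded components, come from \cite{Osb}. The two conclusions of Lemma \ref{local} are known, by \cite[Theorem A]{BD} and Whyburn's criterion, and we prove them directly. Closing up two lifts of an arc to form a Jordan curve is the device of Baker \cite{Bak}. Rempe-Gillen and Sixsmith \cite[Theorem 1.3(e)]{RGS} showed that his conclusion is valid for two disjoint simply connected domains with a common accessible boundary point. Lemma \ref{lifts} can be viewed as a version of this in which the Julia set itself takes the place of one of the two domains.

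Section \ref{prelim} fixes notation and states the standard facts that we use. The whole of the proof is in Section \ref{proof}.

\section{Preliminaries}
\label{prelim}

We write $B(a,r)$ for the open disc with centre $a$ and radius $r$, and $\widehat{\C}$ for the Riemann sphere. An \textit{arc} is a homeomorphic image of $[0,1]$.

A set $X\subset\C$ is \textit{locally connected} if each of its points has arbitrarily small connected neighbourhoods in $X$. Equivalently, the components of every relatively open subset of $X$ are relatively open. We use the classical arcwise connectedness theorem of Mazurkiewicz, Moore and Menger in the following form.

\begin{lemma}[{\cite[\S 50]{Kur}}]
\label{arcs}
If $X\subset\C$ is closed and locally connected, then every connected, relatively open subset of $X$ is arcwise connected.
\end{lemma}

The winding number of a closed curve $\gamma$ about a point $w$ not on $\gamma$ is denoted by $\wind(\gamma,w)$. It is constant on each connected set that misses $\gamma$, and it is zero if that set is unbounded. The \textit{argument principle} states that, if $g$ is entire, $\Gamma$ is a Jordan curve with inside $D$, and $w\notin g(\Gamma)$, then $g$ takes the value $w$ exactly $|\wind(g\circ\Gamma,w)|$ times in $D$, counting multiplicity. No smoothness of $\Gamma$ is required.

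Finally, for a transcendental entire function $f$, we need the following standard facts \cite{Ber}.
\begin{itemize}
\item $J(f)$ is closed and unbounded, has no isolated points, and satisfies $f^{-1}(J(f))=J(f)$.
\item (The \textit{blowing up property}.) There is a set $E(f)$, with at most one point, such that if $a\in\C\setminus E(f)$ and $B$ is a disc meeting $J(f)$, then $a\in f^n(B)$ for all sufficiently large $n$.
\end{itemize}

\section{Proof of Theorem \ref{main} and related results}
\label{proof}

We deduce Theorem \ref{main} and Corollary \ref{bounded} from the following result, which isolates the two consequences of local connectedness that matter.

\begin{theorem}
\label{general}
Let $f$ be a transcendental entire function, and suppose that
\begin{enumerate}[(1)]
\item $J(f)$ is arcwise connected, and
\item for each $r>0$, only finitely many Fatou components meet both $B(0,r)$ and $\{z:|z|>r+2\}$.
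\end{enumerate}
Then all Fatou components are bounded, and $J(f)$ is a spider's web.
\end{theorem}

The deduction is immediate from our first lemma.

\begin{lemma}
\label{local}
If $f$ is a transcendental entire function and $J(f)$ is locally connected, then (1) and (2) hold.
\end{lemma}

\begin{proof}
(1) A component $X$ of $J(f)$ is relatively open, so it contains $B\cap J(f)$ for some disc $B$ that meets $J(f)$. By the blowing up property, any two points of $J(f)\setminus E(f)$ lie in the connected set $f^n(X)\subset J(f)$ for large $n$. Thus $J(f)\setminus E(f)$ lies in one component of $J(f)$, and so does its closure, which is $J(f)$. Now apply Lemma \ref{arcs}.

(2) Let $C$ be the circle $|z|=r+1$. By Lemma \ref{arcs} and compactness, there is $\delta\in(0,1)$ such that any two points of $C\cap J(f)$ less than $\delta$ apart are joined by an arc in $J(f)$ of diameter less than $1$. Divide $C$ into finitely many closed arcs of length less than $\delta$. Whenever one of these has distinct first and last points $p,q$ in $J(f)$, replace its part from $p$ to $q$ by such an arc in $J(f)$.

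Each replacement takes place within the disc $B(p,1)$, so the resulting closed curve $\gamma$ is homotopic to $C$ in the annulus $r<|z|<r+2$. Hence $\gamma$ separates $B(0,r)$ from $\{z:|z|>r+2\}$. But $\gamma\cap F(f)$ is a union of finitely many connected subsets of $C$, so $\gamma$ meets only finitely many Fatou components.
\end{proof}

The second lemma is the main step.

\begin{lemma}
\label{lifts}
Let $f$ be a transcendental entire function such that $J(f)$ is arcwise connected, and let $g=f^n$, where $n\in\N$. Let $\alpha$ be a line segment that has an endpoint $a\in J(f)$ and otherwise lies in an unbounded Fatou component $U$. If $\alpha_1,\alpha_2$ are disjoint arcs, each mapped homeomorphically onto $\alpha$ by $g$, then no Fatou component meets both of them.
\end{lemma}

\begin{proof}
Let $a_j\in J(f)$ be the endpoint of $\alpha_j$ with $g(a_j)=a$. Each set $\alpha_j\setminus\{a_j\}$ lies in a Fatou component. Suppose that both lie in the same component $V$, and note that $g(V)\subset U$.

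Join $\alpha_1$ to $\alpha_2$ by an arc $\beta\subset V$ that meets them only at its endpoints. Prolong $\beta$ along one of the arcs $\alpha_j$, towards $a_j$, until its two endpoints have the same image $c$. Then replace $\alpha$ by $[a,c]$ and shorten $\alpha_1,\alpha_2$ accordingly. Also join $a_2$ to $a_1$ by an arc $\kappa\subset J(f)$. Traversed in turn, $\alpha_1,\beta,\alpha_2,\kappa$ form a Jordan curve $\Gamma$, whose inside we call $D$.

Now $g\circ\beta$ is a closed curve in $U$, and $g\circ\kappa$ is a closed curve in $J(f)$. The remainder of $g\circ\Gamma$ consists of $\alpha$, traversed once in each direction. Therefore
\begin{equation}
\label{split}
\wind(g\circ\Gamma,w)=\wind(g\circ\beta,w)+\wind(g\circ\kappa,w),\qquad\text{for } w\notin g(\Gamma).
\end{equation}
Let $N$ be an open disc about $a$ that misses $g(\beta)$. The first term on the right vanishes on $N$, because $N\cup J(f)$ is an unbounded connected set that misses $g(\beta)$. The second vanishes on $U$, because $U$ is an unbounded connected set that misses $g(\kappa)$. So, by the argument principle, $g(D)$ contains no point of $(N\cap U)\setminus\alpha$. Since $g(D)\cap N\cap U$ is open and $\alpha$ has no interior, it follows that
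\[ g(D)\cap N\cap U=\emptyset. \]
However, any point of $\alpha_1\setminus\{a_1\}$ close to $a_1$ lies on $\partial D$ and is mapped into the open set $N\cap U$. Nearby points of $D$ are then mapped into $N\cap U$ as well, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Suppose that $U$ is an unbounded Fatou component. Choose a line segment from a point of $U$ to a point of $J(f)$ that avoids $E(f)$, and stop it at its first point $a$ in $J(f)$. This gives a segment $\alpha$ with $\alpha\setminus\{a\}\subset U$ and $a\notin E(f)$.

Fix $r>0$ such that $B(0,r)$ meets $J(f)$. By (2), the number $m$ of unbounded Fatou components that meet $B(0,r)$ is finite. Take disjoint open discs $B_0,\ldots,B_m\subset B(0,r)$, each meeting $J(f)$. By the blowing up property, some iterate $g=f^n$ takes the value $a$ at a point $a_j\in B_j$, for every $j$. Near $a_j$, the function $g-a$ is a power of a conformal map. So, after shortening $\alpha$ towards $a$, we can find arcs $\alpha_j\subset B_j$ that start at $a_j$ and are mapped homeomorphically onto $\alpha$ by $g$.

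Let $V_j$ be the Fatou component containing $\alpha_j\setminus\{a_j\}$. If $V_j$ were bounded then, since $g(\partial V_j)\subset J(f)$, the set $g(V_j)=g(\overline{V_j})\cap U$ would be both open and closed in $U$. It would thus equal $U$, making $U$ bounded. Hence $V_0,\ldots,V_m$ are unbounded. They all meet $B(0,r)$, and they are distinct by Lemma \ref{lifts}. This contradicts the definition of $m$, so all Fatou components are bounded.

For $k\in\N$, let $H_k$ be the union of $B(0,k)$ with all the Fatou components that meet it. This is a domain, and it is bounded by (2) and what we have just proved. Every Fatou component is either contained in $H_k$ or disjoint from it, so $\partial H_k\subset J(f)$.

It remains to fill in the holes of $H_k$. Let $X_k$ be the component of $\widehat{\C}\setminus H_k$ containing $\infty$, and let $G_k$ be the component of $\widehat{\C}\setminus X_k$ containing $H_k$. Since $X_k$ is a continuum containing a neighbourhood of $\infty$, the domain $G_k$ is bounded and simply connected. Moreover,
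\[ \partial G_k\subset\partial X_k\subset\partial H_k\subset J(f). \]
The sets $H_k$ increase and exhaust $\C$, and hence so do the sets $G_k$. Thus (\ref{web}) holds with $E=J(f)$, and $J(f)$ is connected by (1).
\end{proof}

\begin{remark}
The transcendence of $f$ is used only through the unboundedness of $J(f)$, which makes the first term on the right of (\ref{split}) vanish. For the polynomial $z^2$, with $U=\{z:|z|>1\}$, that term is $\pm1$ near $a$, and the conclusion of Lemma \ref{lifts} fails.
\end{remark}

\end{document}
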